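# An elementary proof of the classification of finite-dimensional pointed Hopf algebras over $\mathbb S_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** García and García Iglesias classified the finite-dimensional pointed Hopf algebras whose group of group-likes is $\mathbb S_4$. The known proofs rest on the reflection theory of Nichols algebras and on computer calculations. We give a short proof that uses neither and assumes only textbook facts. The list of finite-dimensional Nichols algebras over $\mathbb S_4$ and their presentations, which earlier proofs import, are proved along the way.

## 1. Introduction

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $0$, and $G=\mathbb S_4$ has identity $e$. A *YD (Yetter–Drinfeld) module* over a finite group $\Gamma$ is a $\Gamma$-module $W=\bigoplus_{g\in\Gamma}W_g$ with $h\cdot W_g=W_{hgh^{-1}}$. Its braiding is $c(v\otimes w)=g\cdot w\otimes v$ for $v\in V_g$. Its Nichols algebra is denoted $\mathfrak B(W)$.

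### 1.1. The theorem

Three pairwise non-isomorphic simple YD modules over $G$ occur.

* $V_+$ has a basis $x_s$ indexed by the transpositions, with $\deg x_s=s$ and $g\cdot x_s=\operatorname{sgn}(g)\,x_{gsg^{-1}}$.
* $V_-$ is defined in the same way, with $4$-cycles in place of transpositions.
* $V_\chi$ is the six-dimensional space spanned by $x_{ij}=-x_{ji}$ $(i\ne j)$, with $\deg x_{ij}=(ij)$ and $g\cdot x_{ij}=x_{g(i)g(j)}$.

In [GG] they correspond to $(\mathcal O_2^4,-1)$, $(\mathcal O_4^4,-1)$ and $(\mathcal O_2^4,\chi)$.

Let $V$ be one of them, and put $K=\ker(1+c)\subset V\otimes V\subset T(V)$. The map $-c$ permutes a basis of $V\otimes V$ made of signed monomials, so the orbit sums form a basis of $K$. They are of three kinds, where $i,j,k,l$ are distinct:

| kind | $V_\pm$ | $V_\chi$ |
|---|---|---|
| 1 | $x_s^2$ | $x_{ij}^2$ |
| 2 | $x_sx_t+x_tx_s$, for $s\ne t$, $st=ts$ | $x_{ij}x_{kl}-x_{kl}x_{ij}$ |
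| 3 | $x_sx_t+x_tx_u+x_ux_s$, for $st\ne ts$, $u=sts^{-1}$ | $x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}$ |

To check this for $V_-$, view $G$ as the rotation group of a cube. The $4$-cycles are the positive quarter-turns $s_a$ about the six unit normals $a$ of the faces, and $s_as_bs_a^{-1}=s_{a\times b}$ for $a\perp b$. So the triples $(s,t,u)$ of kind 3 correspond to positively oriented frames.

The group $G$ permutes the basis elements of each kind transitively. The one exception is kind 2 for $V_\chi$, where $(ij)$ changes the sign of the displayed element. Hence a $G$-invariant linear form $\lambda:K\to\Bbbk$ is given by its values $(\lambda_1,\lambda_2,\lambda_3)$ on the three kinds. These are arbitrary, except that $\lambda_2=0$ for $V_\chi$.

Call an invariant form *admissible* if it vanishes on $K_e$. This means $\lambda_1=0$ for $V_+$ and $V_\chi$, and $\lambda_2=0$ for $V_-$. For admissible $\lambda$ define
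$$H(V,\lambda)=\bigl(T(V)\#\Bbbk G\bigr)\big/\bigl(r-\lambda(r)(1-g)\ :\ g\in G,\ r\in K_g\bigr).$$
Here $\Delta v=v\otimes1+g\otimes v$ for $v\in V_g$. The same formula holds for $r\in K_g$ and for $1-g$, so $H(V,\lambda)$ is a Hopf algebra.

For $t=(t_1,t_2)$, the algebras of [GG] are
$$\mathcal H(\mathcal Q_4^{-1}[t])=H(V_+,(0,t_2,t_1)),\qquad \mathcal H(\mathcal D[t])=H(V_-,(t_2,0,t_1)),$$
$$\mathcal H(\mathcal Q_4^\chi[\ell])=H(V_\chi,(0,0,\ell)).$$
The presentations in [GG] list one relation of each kind, and the others are its $G$-conjugates.

**Theorem** (García–García Iglesias [GG]). *Let $V,V'\in\{V_+,V_-,V_\chi\}$, and let $\lambda,\lambda'$ be admissible forms for them.*

**(a)** *$H(V,\lambda)$ is finite-dimensional and pointed, with group of group-likes $G$. Moreover $\operatorname{gr}H(V,\lambda)\cong\mathfrak B(V)\#\Bbbk G=H(V,0)$.*

**(b)** *Every finite-dimensional pointed Hopf algebra $H\neq\Bbbk G(H)$ with $G(H)\cong\mathbb S_4$ is isomorphic to some $H(V,\lambda)$.*

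**(c)** *$H(V,\lambda)\cong H(V',\lambda')$ if and only if $V=V'$ and $\lambda'\in\Bbbk^\times\lambda$.*

*Thus every $H$ as in (b) is isomorphic to one and only one of*
$$\mathfrak B(\mathcal O_2^4,-1)\#\Bbbk\mathbb S_4,\qquad \mathfrak B(\mathcal O_4^4,-1)\#\Bbbk\mathbb S_4,\qquad \mathfrak B(\mathcal O_2^4,\chi)\#\Bbbk\mathbb S_4,$$
$$\mathcal H(\mathcal Q_4^{-1}[t])\ \ (t\in\mathbb P^1_\Bbbk),\qquad \mathcal H(\mathcal D[t])\ \ (t\in\mathbb P^1_\Bbbk),\qquad \mathcal H(\mathcal Q_4^\chi[1]).$$

### 1.2. Previous proofs

The proof in [GG] has four main ingredients.

1. *The list of the three modules* is quoted from Andruskiewitsch–Heckenberger–Schneider [AHS, Theorem 4.7]. It rests on the reflection theory developed in that paper and on results about simple modules from [AZ].
2. *The three Nichols algebras are quadratic.* For $V_+$ this is quoted from [MS]. For $V_-$ it is quoted from [AG1, Theorem 6.12], which uses the program Bergman. For $V_\chi$ it is deduced from the Hilbert series in [FK] and a computer evaluation of twelve successive skew derivations. Vendramin [Ve] later related $V_\chi$ to $V_+$ by a twist.
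3. *Generation in degree one* is deduced from these presentations, following [AG2].
4. *The deformed algebras do not collapse.* This is shown with three families of matrix representations found with Mathematica. The case $V_+$ had been settled with Gröbner bases in [AG2].

García Iglesias and Mombelli [GIM] then showed that these Hopf algebras are cocycle deformations of their graded versions. García and Mastnak [GM] gave explicit cocycles for some of them.

The most streamlined proof of the classification that I know is due to García Iglesias and Vay [GV, Theorem 1.2]. It uses the theory of cleft objects from [AAGMV]. It imports ingredients 1–3 and settles ingredient 4 with GAP.

### 1.3. What is new

The theorem is known, and the contribution here is the proof. All four ingredients are proved from scratch, as follows.

* One short lemma on truncating a coproduct replaces reflection theory and the classification results for diagonal braidings (§2).
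* One rigidity statement, Corollary 4, gives both ingredients 2 and 3. For ingredient 2 it leaves only the finite-dimensionality of the quadratic algebras, which we check by hand (§3). No basis, Hilbert series or top-degree element is needed. In particular, the known value $\dim\mathfrak B(V)=576$ is never used.
* One formula, an action by inner skew derivations, gives ingredient 4 for all three families (§4). It needs no Hopf–Galois theory.

Ideas adapted from other work are credited where they appear.

### 1.4. Background

We assume only the following standard facts; see [AS2, §§1–2] and [Mo, Chapter 5]. "Braided" means "in the category of YD modules over the group in question", and $P(R)$ is the space of primitive elements of $R$.

**(F1)** YD modules over a finite group are semisimple. The simple ones correspond to pairs consisting of a conjugacy class and an irreducible representation $W_s$ of the centralizer of a fixed element $s$ of the class.

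**(F2)** $\mathfrak B(W)$ is the unique connected $\mathbb N$-graded braided Hopf algebra $R$ that is generated by $R(1)=W$ and has $P(R)=W$. Every connected $\mathbb N$-graded braided bialgebra generated by its degree-one part $W$ maps onto $\mathfrak B(W)$. A $\mathbb Z$-grading of $W$ by YD submodules extends to a bialgebra grading of $\mathfrak B(W)$.

**(F3)** Let $H$ be pointed with $G(H)=G$, and put $P_g=\{a\in H:\Delta a=a\otimes1+g\otimes a\}$. For the coradical filtration, $\operatorname{gr}H\cong R\#\Bbbk G$, where $R$ is a connected $\mathbb N$-graded braided Hopf algebra. By the Taft–Wilson theorem, $R(1)=\bigoplus_gP_g/\Bbbk(1-g)$, with $G$ acting by conjugation. It is nonzero unless $H=\Bbbk G$.

**(F4)** A quotient Hopf algebra of $T(V)\#\Bbbk G$ is pointed, and its group of group-likes is the image of $G$.

## 2. Rigidity

Call a YD module $W$ over a finite group *small* if $\dim\mathfrak B(W)<\infty$.

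Suppose $W$ is small and $W'\subset W$ is a YD module over a subgroup, with the inherited action and grading. Then $W'$ is small, by (F2) applied to the subalgebra it generates in $\mathfrak B(W)$.

If $0\neq x\in W_g$ and $g\cdot x=x$, then $\mathfrak B(\Bbbk x)$ is the polynomial ring $\Bbbk[x]$. Hence:
$$\text{if $W$ is small, then $g$ fixes no nonzero vector of $W_g$; in particular $W_e=0$.}\tag{1}$$

Write $\bar\Delta z=\Delta z-z\otimes1-1\otimes z$. The next two lemmas are an elementary form of the subquotient technique of Graña and Heckenberger [GH], who work with Lyndon words.

**Lemma 1.** *Let $R=\bigoplus_{n\in\mathbb Z}R^n$ be a finite-dimensional $\mathbb Z$-graded braided bialgebra; we call $n$ the weight. Let $Z\subset R^0$ be a YD submodule such that*
$$\bar\Delta Z\subset I:=\bigoplus_{n>0}R^n\otimes R^{-n}.$$
*Then $Z$ is small.*

*Proof.* The space $S=(R^0\otimes R^0)\oplus I$ is a subalgebra of the braided tensor product $R\otimes R$, and $I$ is an ideal of $S$. Let $A\subset R^0$ be the subalgebra generated by $Z$. Then $\Delta A\subset S$. Discarding the component in $I$ gives an algebra map $\Delta_0:A\to R^0\otimes R^0$ with
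$$\Delta_0z=z\otimes1+1\otimes z\qquad(z\in Z).$$
Applying $\varepsilon\otimes\varepsilon$ to the hypothesis gives $\varepsilon(Z)=0$. So $(A,\Delta_0)$ is a braided bialgebra generated by the primitive subspace $Z$.

Filter $A$ by the powers of $\Bbbk1\oplus Z$. The associated graded bialgebra is connected and generated by its degree-one part $Z$. By (F2), $\dim\mathfrak B(Z)\le\dim A<\infty$. ∎

**Lemma 2.** *Let $U\oplus U'$ be small, and let $Z$ be the image of $(1-c)(U\otimes U')$ in $\mathfrak B(U\oplus U')$. Then $Z$ is small. If $Z=0$, then $c^2=1$ on $U\otimes U'$.*

*Proof.* Give $U$ weight $1$ and $U'$ weight $-1$. If $z$ is the image of $(1-c)\xi$, with $\xi\in U\otimes U'$, then
$$\bar\Delta z=(1+c)(1-c)\xi=(1-c^2)\xi\in U\otimes U'.$$
This proves the second claim, and Lemma 1 gives the first. ∎

We can now recover the list of [AHS].

**Proposition 3.** *A nonzero small YD module $W$ over $G$ is isomorphic to $V_+$, $V_-$ or $V_\chi$.*

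*Proof.* **Step 1: each $g$ acts on $W_g$ by $-1$** (cf. [AZ]).

Let $0\ne x\in W_g$ with $g\cdot x=qx$. By (1), $q\neq1$. Suppose also that $q\ne-1$. Then $g\neq g^{-1}$. Choose $h$ with $hgh^{-1}=g^{-1}$, and put $y=h\cdot x\in W_{g^{-1}}$. Then $g\cdot y=q^{-1}y$, so
$$c^2(x\otimes y)=q^{-2}x\otimes y\neq x\otimes y.$$
Lemma 2, applied to $\Bbbk x\oplus\Bbbk y$ over $\langle g\rangle$, gives a nonzero small module concentrated in degree $e$. This contradicts (1).

Since $g$ acts diagonalizably, the claim follows. In particular $W_g=0$ if $g$ has odd order.

**Step 2: $W_g=0$ for every even permutation $g$.**

Only the involutions $g_1,g_2,g_3$ of the normal Klein subgroup $N$ remain. Suppose $W_{g_1}\neq0$, and choose in it a common eigenvector $x_1$ of $N$. Since $g_1=g_2g_3$ acts on $x_1$ by $-1$, we may number the involutions so that $g_2\cdot x_1=-x_1$ and $g_3\cdot x_1=x_1$.

Choose a $3$-cycle $h$ with $hg_ih^{-1}=g_{i+1}$ (indices mod $3$). Put $x_2=h\cdot x_1$ and $x_3=h\cdot x_2$. Then $x_i\in W_{g_i}$, and
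$$g_i\cdot x_j=\begin{cases}\ \ \,x_j&\text{if }j=i+1,\\-x_j&\text{otherwise.}\end{cases}$$
The span of the $x_i$ is a small module over $N$. In its Nichols algebra put
$$w=x_2x_3-x_3x_2,\qquad z=x_1w+wx_1.$$
The element $w$ has degree $g_1$, and $g_1\cdot w=-w$, and $\bar\Delta w=2x_2\otimes x_3$. When we multiply out $\Delta z$, the terms $x_1\otimes w$ and $w\otimes x_1$ cancel, leaving
$$\bar\Delta z=2(x_1x_2+x_2x_1)\otimes x_3+2x_2\otimes(x_1x_3+x_3x_1).$$
The two summands have bidegrees $(2,1)$ and $(1,2)$. The first is nonzero because $\bar\Delta(x_1x_2+x_2x_1)=2x_2\otimes x_1$. Hence $z\ne0$.

Give $x_1,x_2,x_3$ the weights $0,1,-1$. Lemma 1 shows that $\Bbbk z$ is small. But $z$ has degree $g_1g_2g_3=e$, contradicting (1).

**Step 3: $W$ is simple.**

Otherwise $W$ contains a direct sum $U\oplus U'$ of two simple modules. By Step 2, both are supported on odd permutations. The small module $Z$ of Lemma 2 is then supported on even permutations, so it is zero by Step 2 applied to $Z$. Thus $c^2=1$ on $U\otimes U'$.

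Now $c^2$ maps $U_s\otimes U'_t$ into $U\otimes U'_{sts^{-1}}$. So any $t$ in the support of $U'$ commutes with a whole conjugacy class of odd permutations. Such a class generates $G$, whose centre is trivial. This is impossible, as $t$ is odd.

**Step 4.** The centralizers of $(12)$ and $(1234)$ are the abelian groups $\langle(12),(34)\rangle$ and $\langle(1234)\rangle$. The first has two characters sending $(12)$ to $-1$, and they give $V_+$ and $V_\chi$. The second has one character sending $(1234)$ to $-1$, and it gives $V_-$. By (F1) and Steps 1–3, there are no other possibilities. ∎

**Corollary 4.** *Let $R$ be a finite-dimensional connected $\mathbb N$-graded braided Hopf algebra over $G$ with $R(1)\ne0$. Then $R(1)$ is isomorphic to $V_+$, $V_-$ or $V_\chi$, and $R=\mathfrak B(R(1))$.*

*Proof.* Lemma 1, with all of $R$ in weight $0$, shows that $P(R)$ is small. So $P(R)$ is one of the three simple modules. It contains $R(1)$, and hence equals $R(1)$.

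The same argument applies to the dual braided Hopf algebra $R^*$, so $P(R^*)=R^*(1)$. But $P(R^*)$ is the annihilator of $\Bbbk1+(\ker\varepsilon)^2$. Therefore $(\ker\varepsilon)^2=\bigoplus_{n\ge2}R(n)$, which says that $R(1)$ generates $R$. Now apply (F2). ∎

The passage to the dual comes from [AS1, Lemma 5.5]. Ruling out extra primitive elements by a list of small modules is familiar for diagonal braidings [An].

## 3. The quadratic algebras

Let $Q(V)=T(V)/(K)$. Since $K$ is a YD submodule consisting of primitive elements of $T(V)$, this is a connected graded braided Hopf algebra with degree-one part $V$.

**Proposition 5.** *For $V\in\{V_+,V_-,V_\chi\}$, the algebra $Q(V)$ is finite-dimensional. Hence $Q(V)=\mathfrak B(V)$, by Corollary 4.*

The change of basis below is a Fourier transform in the spirit of [AG1]. The factorization into two subalgebras is modelled on [FP, MS]. The last step is a concrete form of the twist in [Ve].

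*Proof.* We first treat $V_+$ and $V_-$ together, setting $\delta=1$ and $\delta=-1$ respectively.

**Step 1: a change of basis.** Label the basis of $V$ as $x_i^{\pm}$, for $i=1,2,3$.

* For $V_+$, let $x_i^-=x_{(i4)}$ and $x_i^+=x_{(jk)}$, where $\{i,j,k\}=\{1,2,3\}$.
* For $V_-$, let $x_i^\pm$ correspond to the quarter-turn about $\pm$ the $i$-th coordinate vector.

The relations of kinds 1 and 2 say that every element of $\Bbbk x_i^++\Bbbk x_i^-$ has square zero. The eight relations of kind 3 are
$$x_1^{\epsilon_1}x_2^{\epsilon_2}+x_2^{\epsilon_2}x_3^{\epsilon_3}+x_3^{\epsilon_3}x_1^{\epsilon_1}=0\qquad(\epsilon_1\epsilon_2\epsilon_3=1),$$
$$x_2^{\epsilon_2}x_1^{\epsilon_1}+x_3^{\epsilon_3}x_2^{\epsilon_2}+x_1^{\epsilon_1}x_3^{\epsilon_3}=0\qquad(\epsilon_1\epsilon_2\epsilon_3=\delta).$$

Write $x_i^\pm=p_i\pm m_i$. Then $p_i^2=m_i^2=0$ and $p_im_i=-m_ip_i$. The functions $1,\epsilon_1,\epsilon_2,\epsilon_3$ are linearly independent on the four sign triples with a given product. Comparing their coefficients gives
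$$p_1p_2+p_2p_3+p_3p_1=0,\qquad p_2p_1+p_3p_2+p_1p_3=0,\tag{2}$$
and, for each cyclic permutation $(i,j,k)$ of $(1,2,3)$,
$$p_jm_k=-m_kp_i-m_im_j,\qquad p_im_k=-m_kp_j-\delta\,m_jm_i.\tag{3}$$

Let $\mathcal P$ and $\mathcal M$ be the subalgebras generated by the $p_i$ and by the $m_i$. Induction on word length gives $p_i\mathcal M\subset\mathcal M+\sum_j\mathcal Mp_j$. So $\mathcal M\mathcal P$ is a left ideal containing $1$, and $Q(V)=\mathcal M\mathcal P$.

**Step 2: $\dim\mathcal P<\infty$.** Multiply the first relation in (2) on the right by $p_1$, and separately on the left by $p_2$. This gives
$$p_1p_2p_1=-p_2p_3p_1=p_2p_1p_2.$$
So all words of length $4$ in $p_1,p_2$ vanish, and these two elements generate a finite-dimensional algebra $\mathcal P'$. The relations (2) move $p_3$ to the right, so $\mathcal P=\mathcal P'+\mathcal P'p_3$.

**Step 3: $\dim\mathcal M<\infty$.** For cyclic $(i,j,k)$, the relations (3) give
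$$0=p_jm_k^2=-m_kp_im_k-m_im_jm_k=\delta\,m_km_jm_i-m_im_jm_k.\tag{4}$$
Thus, in any word in $m_1,m_2,m_3$, letters two places apart can be exchanged up to sign. (This is trivial when the three letters involved are not distinct.) There are two consequences:

* the nine products $m_am_b$ commute with one another up to sign;
* a word vanishes if some letter occupies both an odd and an even position, since the two occurrences can be made adjacent.

Moving $p_1$ to the right by (3) gives
$$p_1\,m_1m_2m_3=-m_1m_2m_3\,p_3+(m_1m_3)^2,$$
$$p_1\,m_3m_2m_1=-m_3m_2m_1\,p_3-\delta(m_3m_2)^2-\delta(m_2m_1)^2.$$
Subtract $\delta$ times the second line from the first and use (4):
$$(m_1m_3)^2+(m_3m_2)^2+(m_2m_1)^2=0.$$
Multiply on the right by $m_1m_3$. The last two terms vanish by the second consequence above, so $(m_1m_3)^3=0$. Then also $(m_3m_1)^4=0$. By cyclic symmetry, every $m_am_b$ is nilpotent.

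Finitely many nilpotent elements that commute up to sign generate a finite-dimensional algebra. So the words of even length span a finite-dimensional space, and hence so do all words. This proves the proposition for $V_\pm$.

**Step 4: $V_\chi$.** Let $C$ be the Clifford algebra on anticommuting generators $\gamma_1,\dots,\gamma_4$ with $\gamma_i^2=1$. Put $\gamma_{ij}=\gamma_i-\gamma_j$. For distinct indices,
$$\gamma_{ij}^2=2,\qquad\gamma_{ij}\gamma_{kl}=-\gamma_{kl}\gamma_{ij},\qquad\gamma_{ij}\gamma_{jk}=\gamma_i\gamma_j+\gamma_j\gamma_k+\gamma_k\gamma_i-1.$$
The last expression is invariant under cyclic permutations of $i,j,k$. Hence $x_{(ij)}\mapsto x_{ij}\otimes\gamma_{ij}$ defines an algebra map from $Q(V_+)$ to the ordinary tensor product $Q(V_\chi)\otimes C$.

This map sends each word to the corresponding word in $Q(V_\chi)$ tensored with an invertible element. All sufficiently long words vanish in the finite-dimensional graded algebra $Q(V_+)$. Therefore they vanish in $Q(V_\chi)$. ∎

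## 4. The group does not collapse

**Proposition 6.** *For admissible $\lambda$, the map $G\to H(V,\lambda)$ is injective.*

As in [GIM, AAGMV], the starting point is a representation of $T(V)$ in which the relations act by scalars. See [HV] for related uses of Clifford algebras.

*Proof.* **Step 1.** We construct an algebra map $y:T(V)\to M_2(\Bbbk)$ whose restriction to $K$ is a scalar-valued invariant form $\mu$, with $\mu=\lambda$ on $K_g$ for all $g\ne e$.

For $V_\chi$, send $x_{ij}$ to a scalar $\alpha$ whenever $i<j$. The images of $x_{ij},x_{jk},x_{ki}$ are $\pm\alpha$, and both signs occur. So $\mu=(\alpha^2,0,-\alpha^2)$, and we take $\alpha^2=-\lambda_3$.

For $V_\pm$, use the labels of §3 and put
$$y(x_1^\pm)=y(x_2^\pm)=\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix},\qquad y(x_3^\pm)=\begin{pmatrix}\alpha&-\beta\\ -\beta&-\alpha\end{pmatrix}.$$
Both matrices have square $\alpha^2+\beta^2$, and their anticommutator is $2\alpha^2-2\beta^2$. Hence
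$$\mu=\bigl(\alpha^2+\beta^2,\ 2(\alpha^2+\beta^2),\ 3\alpha^2-\beta^2\bigr).$$
By choosing $\alpha$ and $\beta$ we can prescribe $(\mu_2,\mu_3)$, as needed for $V_+$, or $(\mu_1,\mu_3)$, as needed for $V_-$.

**Step 2.** Let $E$ be the algebra of all functions $G\to M_2(\Bbbk)$. The group $G$ acts faithfully on $E$ by algebra automorphisms, through $(g\cdot f)(h)=f(g^{-1}h)$.

Define $Y:T(V)\to E$ by $Y(a)(h)=y(h^{-1}\cdot a)$. This is a $G$-equivariant algebra map, and $Y(r)=\mu(r)1$ for $r\in K$. Let $v\in V_g$ act on $E$ by the inner skew derivation
$$D_vf=Y(v)\,f-(g\cdot f)\,Y(v).$$
Since $hD_vh^{-1}=D_{h\cdot v}$, this makes $E$ a module over $T(V)\#\Bbbk G$.

Fix $f\in E$. Define a linear map $\Phi:V\otimes V\to E$ by $\Phi(v\otimes w)=Y(v)(h\cdot f)Y(w)$ for $w\in V_h$. For $v\in V_g$ and $w\in V_h$, expanding gives
$$D_vD_wf=Y(vw)\,f-\Phi\bigl((1+c)(v\otimes w)\bigr)+(gh\cdot f)\,Y\bigl(c(v\otimes w)\bigr).$$
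An element $r\in K_g$ satisfies $c(r)=-r$. It therefore acts on $E$ as $\mu(r)(1-g)$, which equals $\lambda(r)(1-g)$. So $E$ is an $H(V,\lambda)$-module on which $G$ acts faithfully. ∎

## 5. Proof of the Theorem

We follow the lifting method of Andruskiewitsch and Schneider [AS2].

Let $H$ be any finite-dimensional pointed Hopf algebra with $G(H)=G$, and let $R$ and $P_g$ be as in (F3). By Corollary 4, either $H=\Bbbk G$, or $R$ is the Nichols algebra of one of the three modules. In both cases
$$P_g=\Bbbk(1-g)\qquad\text{for even }g.\tag{5}$$
For odd $g$, conjugation by $g$ is diagonalizable on $P_g$. It fixes $1-g$ and acts by $-1$ on $P_g/\Bbbk(1-g)$. Hence the YD module
$$V(H):=\bigoplus_{g\text{ odd}}\{a\in P_g:\ gag^{-1}=-a\}\subset H$$
maps isomorphically onto $R(1)$. So $V(H)$ is zero or one of the three simple modules, and
$$\operatorname{gr}H\cong\mathfrak B(V(H))\#\Bbbk G.\tag{6}$$

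**(a)** By Proposition 5, $H(V,0)=Q(V)\#\Bbbk G=\mathfrak B(V)\#\Bbbk G$. For general $\lambda$, filter $H=H(V,\lambda)$ by the degree in $V$. The associated graded algebra is a quotient of $Q(V)\#\Bbbk G$, so
$$\dim H(V,\lambda)\le24\dim\mathfrak B(V)<\infty.\tag{7}$$
By (F4) and Proposition 6, $H$ is pointed with $G(H)=G$.

The natural map $V\to H$ is a morphism of YD modules into $V(H)$. If it were zero, the defining relations would give $\lambda(r)(1-g)=0$ for all $r\in K_g$, and so $\lambda=0$. But $V$ embeds in $H(V,0)$. Thus the map is nonzero, and by simplicity it identifies $V$ with $V(H)$. Now (6) gives (a).

**(b)** Identify $G(H)$ with $G$, and $V(H)$ with one of the three modules $V$. The inclusions of $V$ and $G$ in $H$ define a Hopf algebra map $\pi:T(V)\#\Bbbk G\to H$. It is surjective because, by (6), the images of $V$ and $G$ generate $\operatorname{gr}H$.

Let $0\neq r\in K_g$. Then $g$ is even and $\pi(r)\in P_g$. By (5), there is a unique linear form $\lambda$ on $K$ that vanishes on $K_e$ and satisfies
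$$\pi(r)=\lambda(r)(1-g)\qquad(r\in K_g).$$
Conjugating this equation by elements of $G$ shows that $\lambda$ is invariant, and hence admissible.

So $\pi$ induces a surjection $H(V,\lambda)\to H$. By (6), $\dim H=24\dim\mathfrak B(V)$. By (7), the surjection is an isomorphism.

**(c)** Let $\varphi:H(V,\lambda)\to H(V',\lambda')$ be a Hopf algebra isomorphism. Every automorphism of $\mathbb S_4$ is inner. After composing $\varphi$ with conjugation by a group-like element, we may therefore assume that it is the identity on $G$.

By the proof of (a), $V$ and $V'$ are the subspaces $V(\,\cdot\,)$ of the two Hopf algebras. So $\varphi$ restricts to an isomorphism of YD modules $V\to V'$. Hence $V=V'$, and by Schur's lemma $\varphi|_V$ is a scalar $\eta\ne0$. Applying $\varphi$ to the relations $r=\lambda(r)(1-g)$ gives $\lambda=\eta^2\lambda'$.

Conversely, if $\lambda=\eta^2\lambda'$ with $\eta\neq0$, then rescaling $V$ by $\eta$ defines an isomorphism. Every element of $\Bbbk^\times$ is a square, so (c) follows.

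Finally, the admissible forms make up a vector space of dimension $2$ for $V_+$ and $V_-$, and of dimension $1$ for $V_\chi$. The orbits of $\Bbbk^\times$ are $\{0\}$ and the points of $\mathbb P^1_\Bbbk$ in the first two cases. In the third case they are $\{0\}$ and one further orbit. This is the list in the Theorem. ∎

## References

[AAGMV] N. Andruskiewitsch, I. Angiono, A. García Iglesias, A. Masuoka, C. Vay, *Lifting via cocycle deformation*, J. Pure Appl. Algebra 218 (2014); arXiv:1212.5279.

[AG1] N. Andruskiewitsch, M. Graña, *From racks to pointed Hopf algebras*, Adv. Math. 178 (2003); arXiv:math/0202084.

[AG2] N. Andruskiewitsch, M. Graña, *Examples of liftings of Nichols algebras over racks*, AMA Algebra Montp. Announc. (2003).

[AHS] N. Andruskiewitsch, I. Heckenberger, H.-J. Schneider, *The Nichols algebra of a semisimple Yetter–Drinfeld module*, Amer. J. Math. 132 (2010); arXiv:0803.2430.

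[AS1] N. Andruskiewitsch, H.-J. Schneider, *Finite quantum groups and Cartan matrices*, Adv. Math. 154 (2000).

[AS2] N. Andruskiewitsch, H.-J. Schneider, *Pointed Hopf algebras*, in: New Directions in Hopf Algebras, MSRI Publ. 43 (2002); arXiv:math/0110136.

[AZ] N. Andruskiewitsch, S. Zhang, *On pointed Hopf algebras associated to some conjugacy classes in $\mathbb S_n$*, Proc. Amer. Math. Soc. 135 (2007).

[An] I. Angiono, *On Nichols algebras of diagonal type*, J. Reine Angew. Math. 683 (2013); arXiv:1104.0268.

[FK] S. Fomin, A. N. Kirillov, *Quadratic algebras, Dunkl elements, and Schubert calculus*, in: Advances in Geometry, Progr. Math. 172 (1999), 147–182.

[FP] S. Fomin, C. Procesi, *Fibered quadratic Hopf algebras related to Schubert calculus*, J. Algebra 230 (2000), 174–183.

[GG] G. A. García, A. García Iglesias, *Finite-dimensional pointed Hopf algebras over $\mathbb S_4$*, Israel J. Math. 183 (2011), 417–444; arXiv:0904.2558.

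[GM] G. A. García, M. Mastnak, *Deformation by cocycles of pointed Hopf algebras over non-abelian groups*, arXiv:1203.0957.

[GIM] A. García Iglesias, M. Mombelli, *Representations of the category of modules over pointed Hopf algebras over $\mathbb S_3$ and $\mathbb S_4$*, arXiv:1006.1857.

[GV] A. García Iglesias, C. Vay, *Copointed Hopf algebras over $\mathbb S_4$*, arXiv:1706.06624.

[GH] M. Graña, I. Heckenberger, *On a factorization of graded Hopf algebras using Lyndon words*, J. Algebra 314 (2007); arXiv:math/0608678.

[HV] I. Heckenberger, L. Vendramin, *PBW deformations of a Fomin–Kirillov algebra and other examples*, arXiv:1703.10632.

[MS] A. Milinski, H.-J. Schneider, *Pointed indecomposable Hopf algebras over Coxeter groups*, Contemp. Math. 267 (2000), 215–236.

[Mo] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

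[Ve] L. Vendramin, *Nichols algebras associated to the transpositions of the symmetric group are twist-equivalent*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1011.5267.
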